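# Reaction and diffusion are universal exactly in dimensions at most five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which evolutions of finitely many densities on $\mathbb R^n$ are limits of reaction–diffusion systems. For $n\le5$, the only conditions are continuous dependence on the data and invariance under Euclidean isometries. For every $n\ge6$ this is false, and we give an explicit nonlocal equation that no reaction–diffusion system approximates. In all dimensions we give a necessary and sufficient condition. An approximable scalar evolution can always be approximated with six species. If it is positive, it can also be approximated by bimolecular mass-action networks.

## 1. Introduction

Which evolution laws can be produced by local reactions and ordinary diffusion alone? This question lies behind the theory of reaction–diffusion (RD) approximation, which has treated one class of equations at a time.

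- Ninomiya, Tanaka and Yamamoto [14] approximated $u_t=D\Delta u+f(u,K*u)$ for even kernels in one dimension. Ishii and Tanaka [6] did so for radial $K\in L^1(\mathbb R^n)$ in all dimensions. Their auxiliary species obey $\delta\partial_tv_j=d_j\Delta v_j-v_j+u$, and the number of species grows with the accuracy.
- Separate constructions treat cross-diffusion [4], degenerate diffusion [10], fast diffusion [11] and semilinear wave equations [13].
- Nonlocal advection, as in cell adhesion, has been approximated by chemotaxis systems [5, 12]. These still contain advection terms.

To my knowledge, the set of all limits of RD systems had not been described in any dimension. We describe it here.

### Setting

Write $\|\cdot\|$ for the supremum norm and $BUC$ for the bounded uniformly continuous functions. Put
$$P_t=e^{t\Delta},\qquad R_d=(1-d\Delta)^{-1}=\int_0^\infty e^{-s}P_{ds}\,ds\quad(d>0).$$
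Solutions are mild solutions in $BUC$. Isometries include reflections.

Give $C(\mathbb R^n;\mathbb R^m)$ the topology of locally uniform convergence. A **data class** is a compact subset $X$ that is invariant under $u\mapsto u\circ g$ for all isometries $g$. Equivalently, $X$ is closed, invariant, bounded and uniformly equicontinuous. An example is the set of all $u$ with $\|u\|\le M$ and $\operatorname{Lip}u\le M$.

An **evolution** on $X$ is any family of maps $\Phi_t:X\to C(\mathbb R^n;\mathbb R^m)$, $0\le t\le T$, with $\Phi_0u=u$. It is **admissible** if $(t,u)\mapsto\Phi_tu$ is continuous and $\Phi_t(u\circ g)=(\Phi_tu)\circ g$ for all isometries $g$.

An **RD system** is
$$\partial_tU=D\Delta U+F(U),\qquad U(0)=(u,c).\tag{1}$$
Here $U$ has finitely many components, $D$ is positive diagonal, $F$ is locally Lipschitz, and $c$ is a constant vector. None of $D,F,c$ depends on $u$. We require that the solutions exist on $[0,T]$ and are bounded uniformly in $u\in X$.

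We call $\Phi$ an **RD limit** if for every $\varepsilon>0$ some RD system satisfies
$$\|(U_1,\dots,U_m)(t)-\Phi_tu\|<\varepsilon\qquad\text{for all }u\in X,\ t\in[0,T].$$

### Results

**Theorem 1.**

(a) If $n\le5$, an evolution is an RD limit if and only if it is admissible.

(b) If $n\ge6$, there is an admissible evolution that is not an RD limit. It solves a scalar equation $u_t=\Delta u+\psi(K_1*u,\dots,K_N*u)$, with Schwartz kernels $K_j$ and a smooth, globally Lipschitz $\psi$.

Part (a) assumes nothing about the form of the equation. It covers isotropic many-body interactions, cell adhesion, chemotaxis, and higher-order, hyperbolic or fully nonlinear equations, on any data class where they are well posed in the above sense.

For general $n$ we need one more notion. A **cascade** is a finite list of operators
$$V_j[u]=R_{d_j}(W_jW_j'),\qquad W_j,W_j'\in\{1,u_1,\dots,u_m,V_1[u],\dots,V_{j-1}[u]\}.$$
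Its members are called **cascade species**. Write $u\approx\tilde u$ if $V[u](0)=V[\tilde u](0)$ for every cascade species $V$.

**Theorem 2.** In every dimension the following are equivalent.

1. $\Phi$ is an RD limit.
2. $\Phi$ is admissible, and $\Phi_tu(0)=\Phi_t\tilde u(0)$ for all $t$ whenever $u,\tilde u\in X$ and $u\approx\tilde u$.
3. $\Phi$ is a limit of RD systems with $2m+4$ species, smooth kinetics, and only two distinct diffusion coefficients.

If all components of all $\Phi_tu$ are positive, these are also equivalent to:

4. $\Phi$ is a limit of mass-action RD systems in which each reaction has at most two reactants.

The central step is the following rigidity theorem.

**Theorem 3.** Let $u,\tilde u\in BUC(\mathbb R^n;\mathbb R^m)$ satisfy $u\approx\tilde u$. Suppose that either

- $n\le5$, or
- for some $x$, the vectors $\nabla P_tu_i(x)$, with $t>0$ and $i\le m$, span a space of dimension at least $n-1$.

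Then $u=\tilde u\circ g$ for some $g\in O(n)$.

Theorems 2 and 3 immediately imply Theorem 1(a). The second alternative shows that the obstruction in high dimensions comes only from degenerate data.

The systems in Theorem 2 use one species as a clock. For semilinear equations no clock is needed. It suffices to allow quadratic sources in the auxiliary equations of [6, 14], and stable patterns then persist for all time.

**Theorem 4.** Let $n\le5$ and let $D$ be positive diagonal. Let $\mathcal N:BUC^m\to BUC^m$ commute with isometries, be Lipschitz on bounded sets for $\|\cdot\|$, and be continuous on each data class for locally uniform convergence. Let $X_0$ be a bounded, uniformly equicontinuous set of data for which the solutions of
$$u_t=D\Delta u+\mathcal N[u]\tag{2}$$
are uniformly bounded on $[0,T]$. Let $\varepsilon>0$.

(a) There is a system
$$u_t=D\Delta u+\sum_j\alpha_jv_j,\qquad \delta\,\partial_tv_j=d_j\Delta v_j-v_j+w_jw_j',\tag{3}$$
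with $\alpha_j\in\mathbb R^m$ and $w_j,w_j'\in\{1,u_1,\dots,u_m,v_1,\dots,v_{j-1}\}$, with the following property. For $u(0)\in X_0$ and $v(0)=0$, its $u$-component is within $\varepsilon$ of the solution of (2) on $[0,T]$.

(b) Let $\Lambda_\rho$ be the sup-norm $\rho$-neighbourhood of a set $\Lambda$, and let $X_0\subset\Lambda_\rho$. Suppose the solutions of (2) starting in $\Lambda_\rho$ are global, are uniformly bounded, and approach $\Lambda$ uniformly as $t\to\infty$. Then (3) can be chosen so that the solutions in (a) are also global and stay within $\varepsilon$ of $\Lambda$ for all large $t$.

These are qualitative results; no rates are claimed.

### Related ideas

Yarotsky [17] proved universal approximation of planar equivariant operators by networks that use directional derivatives. Such derivatives are not available in (1).

Mendes and Radeschi [9], and Lin, Mendes and Radeschi [7], showed that algebras preserved by the Laplacian correspond to equidistant decompositions of spheres and of compact normal homogeneous spaces. Section 3.2 follows their viewpoint. Homogeneity and lifting questions for such decompositions are studied in [8, 15]. Homogeneity alone would not give Theorem 3: our counterexample comes from a homogeneous decomposition.

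Step 5 in Section 3.1 adapts an argument of Singer [16]. The reuse of registers in Section 4.2 is inspired by Ben-Or and Cleve [1].

## 2. The algebra generated by reaction and diffusion

Fix a data class $X$. Let $\mathcal E(X)$ be the set of continuous maps $\mathcal N:X\to C(\mathbb R^n)$ that commute with isometries. The image of such a map is a data class. With the norm
$$\sup_{u\in X}\|\mathcal N[u]\|=\sup_{u\in X}|\mathcal N[u](0)|,$$
$\mathcal E(X)$ is therefore a Banach algebra on which $P_t$ is a strongly continuous contraction semigroup. An evolution is admissible exactly when $t\mapsto\Phi_t$ is a continuous curve in $\mathcal E(X)^m$.

Let $\mathcal A(X)$ be the smallest closed subalgebra that contains $1,u_1,\dots,u_m$ and is invariant under $R_1$.

**Lemma 5.** The algebra $\mathcal A(X)$ is invariant under all $R_d$ and $P_t$, and it is the closed span of the cascade species. An element $\mathcal N\in\mathcal E(X)$ belongs to $\mathcal A(X)$ if and only if $\mathcal N[u](0)=\mathcal N[\tilde u](0)$ whenever $u\approx\tilde u$.

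*Proof.* The operator $R_d$ is analytic in $d>0$. Near $d=1$ it equals $R_1\sum_j(1-d)^j(1-R_1)^j$. Hence $\mathcal A(X)$ is invariant under every $R_d$, and under the strong limit $P_t=\lim_jR_{t/j}^{\,j}$. In particular it contains all cascade species.

Conversely, their closed span contains $1$ and $u_i=\lim_{d\to0}R_du_i$. If $V,V'$ are cascade species, then so are $R_1V$ and $R_d(VV')$, and the latter tends to $VV'$ as $d\to0$. So the closed span is an $R_1$-invariant algebra, and it equals $\mathcal A(X)$.

The last assertion is the Stone–Weierstrass theorem, applied through the isometric embedding $\mathcal N\mapsto\mathcal N[\cdot](0)$ of $\mathcal E(X)$ into $C(X)$. ∎

Condition 2 of Theorem 2 thus says that $t\mapsto\Phi_t$ is a continuous curve in $\mathcal A(X)^m$.

**Proof of 1 ⇒ 2 in Theorem 2.** Cut off $F$ outside the range of the solutions, so that it is globally Lipschitz. By the Weierstrass theorem, $F$ maps tuples of elements of $\mathcal A(X)$ to such tuples. Picard iteration then solves (1) with components in $C([0,T];\mathcal A(X))$. This space is closed under uniform limits. ∎

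## 3. Rigidity

### 3.1. The local statement

Let $U=U_1\sqcup U_2$ be a disjoint union of two open subsets of $\mathbb R^n$, and let $\pi:U\to\mathbb R^k$ be a smooth submersion. A fibre of $\pi$ may meet both pieces. A smooth function is **basic** if it is constant on each fibre. A **matching pair** is a point $(p,q)\in U_1\times U_2$ with $\pi(p)=\pi(q)$.

**Proposition 6.** Suppose that all $\Delta\pi_i$ and $\nabla\pi_i\cdot\nabla\pi_j$ are basic, and that $n\le5$ or $k\ge n-1$. Then arbitrarily near any matching pair there is a matching pair $(p,q)$ with the following property. There is an isometry $g$ with $g(p)=q$ such that $\pi\circ g$ and $\pi$ have the same Taylor series at $p$.

*Proof.* The hypotheses persist when $U$ is shrunk. We always take $U_1,U_2$ to be small neighbourhoods with the same image under $\pi$. We may then move $(p,q)$ to a matching pair over any point of that image. The case $k=0$ is trivial.

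**Step 1: scalar invariants.** By the chain rule, basic functions are closed under $\Delta$ and under $\Gamma(f,h)=\nabla f\cdot\nabla h$. The identity
$$2\langle\nabla^{j+1}f,\nabla^{j+1}h\rangle=\Delta\langle\nabla^jf,\nabla^jh\rangle-\langle\nabla^j\Delta f,\nabla^jh\rangle-\langle\nabla^jf,\nabla^j\Delta h\rangle$$
shows inductively that
$$\langle\nabla^jf,\nabla^jh\rangle\ \text{ is basic for all basic }f,h.\tag{4}$$

Next, $\operatorname{tr}(\nabla^2f)^j$ is basic for all basic $f$ and all $j\ge1$. This is clear for $j=1$. If it holds for $j$, polarization shows that $\operatorname{tr}[(\nabla^2f)^{j-1}\nabla^2h]$ is basic. For $h=\frac12|\nabla f|^2$ this expression equals
$$\operatorname{tr}(\nabla^2f)^{j+1}+\tfrac1j\,\Gamma\big(f,\operatorname{tr}(\nabla^2f)^j\big),$$
which gives the claim for $j+1$. So the characteristic polynomial of $\nabla^2f$ is constant on fibres.

Apply Gram–Schmidt to the $\nabla\pi_i$. This gives orthonormal fields $e_1,\dots,e_k$ that are combinations of the $\nabla\pi_i$ with basic coefficients. Each $e_i$ maps basic functions to basic functions. Use them to identify their span, the *horizontal* space, with $\mathbb R^k$. Its orthogonal complement $\mathcal V$ is the *vertical* space, of dimension $\ell=n-k$.

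For $\xi,\eta\in\mathbb R^k$ and $v\in\mathcal V$, put $e_\xi=\sum\xi_ie_i$ and
$$S_\xi v=(\nabla_ve_\xi)^{\mathcal V},\qquad A_\xi\eta=A(\eta,\xi)=(\nabla_{e_\eta}e_\xi)^{\mathcal V}.$$
If $f$ is basic, then $\nabla f=\sum(e_if)e_i$. At a point where $\nabla f=\xi$, it follows that
$$\nabla^2f=\begin{pmatrix}Q&A_\xi^{\mathsf T}\\A_\xi&S_\xi\end{pmatrix}.\tag{5}$$
In particular $S_\xi$ is symmetric. The vector $\nabla^2f\,\nabla f=\frac12\nabla|\nabla f|^2$ is horizontal, so $A(\xi,\xi)=0$ and $A$ is alternating.

The block $Q$ is basic, because
$$2\nabla^2f(\nabla h,\nabla h')=\Gamma(h,\Gamma(f,h'))+\Gamma(h',\Gamma(f,h))-\Gamma(f,\Gamma(h,h')).$$
On a given fibre, $\xi$ and the symmetric matrix $Q$ can be prescribed freely by taking $f$ quadratic in $\pi$. For large $\lambda$,
$$\det(\lambda-\nabla^2f)=\det(\lambda-S_\xi)\det(Z-W),$$
where $Z=\lambda-Q$ and $W=A_\xi^{\mathsf T}(\lambda-S_\xi)^{-1}A_\xi$.

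View this as a polynomial in the symmetric matrix $Z$. Its part of degree $k$ determines $\det(\lambda-S_\xi)$. Its part of degree $k-1$ then determines $\operatorname{tr}(Z^{-1}W)$ for all invertible $Z$, and hence $W$. Expanding at $\lambda=\infty$, we conclude that for all $j\ge0$ and all $\xi,\eta$,
$$\operatorname{tr}S_\xi^j\quad\text{and}\quad\langle S_\xi^jA(\eta,\xi),A(\eta,\xi)\rangle\quad\text{are basic.}\tag{6}$$

This settles the case $k=1$. The fibres through $p$ and $q$ are then hypersurfaces with the same constant principal curvatures relative to $e_1$. By the theorem of Levi-Civita and Segre [3], a connected hypersurface of $\mathbb R^n$ with constant principal curvatures is an open part of a hyperplane, a sphere or a spherical cylinder. So an isometry matches the two germs and their normals. Since $|\nabla\pi|$ is basic, $\pi$ is the same function of the signed distance to the fibre near $p$ and near $q$. Hence this isometry preserves $\pi$.

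The remaining cases are
$$\ell\le1;\qquad \ell=2,\ k\in\{2,3\};\qquad \ell=3,\ k=2.$$

In the last case $A(\eta,\xi)=\det(\eta,\xi)\,a$ for a vertical field $a$, and $|a|^2$ is basic. After moving and shrinking, either $a$ vanishes nowhere or $a\equiv0$. If $a\equiv0$, then (5) shows that $e_1,e_2$ are parallel in the normal bundle of each fibre. That bundle is flat, so by the Ricci equation the $S_\xi$ commute.

**Step 2: if $\pi(x)=\pi(y)$, an isometry $\mathcal V_x\to\mathcal V_y$ matches $(A,S)$.** Primes denote objects at $y$. We use the fact that two linear maps into Euclidean spaces of equal dimension, with the same pointwise norm, differ by an isometry of the targets.

We also use two facts about linear families $C_\xi,C'_\xi$ of symmetric $2\times2$ matrices that are isospectral for each $\xi$.

- **(α)** The families are conjugate by a single element of $O(2)$. Indeed, their traces agree, and their traceless parts differ by an isometry of the plane of traceless symmetric matrices. Every such isometry is a conjugation.
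- **(β)** If also $\langle C_\xi w,w\rangle=\langle C'_\xi w,w\rangle$ for a unit vector $w$ and all $\xi$, that element can be chosen to fix $w$. Indeed, in an orthonormal basis $w,w^\perp$ the diagonal entries agree, and the off-diagonal entries are linear forms with equal squares.

*Case $\ell\le1$.* For $\ell=0$ there is nothing to prove. For $\ell=1$, (6) gives $S=S'$ and the polynomial identity $A(\eta,\xi)^2=A'(\eta,\xi)^2$. Thus $A=\pm A'$.

*Case $\ell=2$.* Since $k\le3$, every bivector is decomposable. By (6) with $j=0$, we may therefore assume that $A=A'$ as linear maps $\Lambda^2\mathbb R^k\to\mathcal V$.

- If $A=0$, apply (α).
- If the image of $A$ is spanned by a unit vector $w$, then (6) with $j=1$ gives $\langle(S_\xi-S'_\xi)w,w\rangle=0$ for generic $\xi$, hence for all $\xi$. Apply (β).
- If $A$ has rank two, then $k=3$ and $\ker A$ is spanned by a single bivector $\sigma$. Whenever $\xi\wedge\sigma\ne0$, the map $A_\xi$ is onto, and (6) with $j=1$ gives $S_\xi=S'_\xi$. By continuity this holds for all $\xi$.

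*Case $\ell=3$, $a\equiv0$.* The $S_\xi$ are simultaneously diagonalizable. Their eigenvalues are linear forms in $\xi$, and these are determined by factoring $\det(\lambda-S_\xi)$.

*Case $\ell=3$, $a\neq0$.* We may assume $a=a'$. On $\mathbb Ra\oplus a^\perp$ write
$$S_\xi=\begin{pmatrix}s(\xi)&b(\xi)^{\mathsf T}\\b(\xi)&C_\xi\end{pmatrix}.$$
For $j=1,2,3$, the numbers $\langle S_\xi^ja,a\rangle/|a|^2$ are
$$s,\qquad s^2+|b|^2,\qquad s^3+2s|b|^2+\langle C_\xi b,b\rangle.$$
By (6), $s=s'$ and $|b|=|b'|$, so we may assume $b=b'$. The traces of $S_\xi$ and $S_\xi^2$ show that $C_\xi$ and $C'_\xi$ are isospectral. Also
$$\langle(C_\xi-C'_\xi)b(\xi),b(\xi)\rangle=0.$$
If $b$ has rank zero or one, apply (α) or (β).

If $b$ has rank two, use $z=b(\xi)\in\mathbb C$ as a coordinate. The traceless form $C_\xi-C'_\xi$ is $w\mapsto\operatorname{Re}[(c_1z+c_2\bar z)w^2]$ for some $c_1,c_2\in\mathbb C$. It vanishes at $w=z$ for all $z$, so $c_1=c_2=0$. This completes Step 2.

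**Step 3: a good frame.** Complete $e_1,\dots,e_k$ to a smooth orthonormal frame $e$. The components of $(A,S)$ define a smooth map $\Psi$ from $U$ to a representation of $O(\ell)$. By Step 2, the orbit of $\Psi(x)$ depends only on $\pi(x)$.

Move $(p,q)$ so that the stabilizer $G$ of $\Psi(p)$ has the least possible dimension and, subject to this, the fewest components. Change the frame on $U_2$ by a constant element of $O(\ell)$ so that $\Psi(q)=\Psi(p)$.

The slice theorem [2] gives a submanifold $\Sigma\ni\Psi(p)$ with two properties. Only elements of $G$ can map a point of $\Sigma$ into $\Sigma$. Every point near $\Psi(p)$ is moved into $\Sigma$ by a group element that depends smoothly on the point.

After shrinking $U$ and rotating the vertical frame smoothly, we may thus assume $\Psi(U)\subset\Sigma$. The stabilizer of each $\Psi(x)$ then lies in $G$, and it equals $G$ by minimality. Two values of $\Psi$ in the same orbit therefore coincide. So $\Psi$ is basic, with constant stabilizer $G$.

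Let $G$ act trivially on horizontal vectors. Write $G^0$ for its identity component and $\mathfrak g$ for its Lie algebra. By (5), Hessians of basic functions have basic, $G$-invariant components in the frame $e$. At every point, $\mathfrak g$ consists exactly of the elements of $\mathfrak{so}(\ell)$ that commute with all these Hessians.

**Step 4: connection matrices agree modulo $\mathfrak g$.** In an orthonormal frame, write $\nabla_{e_c}e_j=\sum_i(\omega_c)_{ij}e_i$. If a tensor has component array $Y$, its derivative along $e_c$ has components
$$e_c(Y)+\omega_c\cdot Y,\tag{7}$$
where the dot is the natural action of $\mathfrak{so}(n)$.

Take $x,y$ in one fibre and constants $\gamma,\gamma'\in G^0$. Let $\theta_c$ be the connection matrix of the frame $e\gamma$ at $x$ minus that of $e\gamma'$ at $y$. Extend $\theta$ linearly to a map $\mathbb R^n\to\mathfrak{so}(n)$. We claim that, after one possible further adjustment of $e$,
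$$\theta\ \text{ always takes values in }\mathfrak g.\tag{8}$$

For $i\le k$, the tensor $\nabla e_i$ is built from basic functions and their gradients and Hessians. It therefore has the same components in the two frames. So $\theta$ takes values in $\mathfrak{so}(\ell)$.

Let $f$ be basic, with gradient $\xi$ and Hessian matrix $h$ on the fibre. By (7), the difference of the components of $\nabla^3f$ is
$$\Theta_f(u,v,w)=\langle[\theta_u,h]v,w\rangle.$$
This form is symmetric in all three arguments. To prove (8), we must show that $\Theta_f=0$ for all $f$.

Suppose first that $\theta_u=\vartheta(u)J$ for a fixed matrix $J$ and a linear form $\vartheta\neq0$. Symmetry forces $[J,h]=c\,\vartheta\otimes\vartheta$. A commutator is traceless, so $c=0$ and $\Theta_f=0$. This settles $\ell\le2$.

*Case $\ell=3$, $a\ne0$.* Let $\zeta,\eta$ be horizontal and let $v,w$ be vertical. Then
$$0=\Theta_f(v,\zeta,\eta)=\Theta_f(\zeta,\eta,v)=\det(\eta,\xi)\langle\theta_\zeta a,v\rangle.$$
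Thus $\theta_\zeta=\vartheta(\zeta)J$, where $J$ generates the rotations of $\mathcal V$ about $a$. The identity $\Theta_f(\eta,v,w)=\Theta_f(v,\eta,w)$ now reads
$$\vartheta(\eta)[J,S_\xi]v=\det(\eta,\xi)\,\theta_va.$$
Setting $\eta=\xi$ gives $\vartheta(\xi)[J,S_\xi]=0$ for all $\xi$. One of these two linear factors must vanish identically. The left side is therefore always zero, and so $\theta_va=0$. All values of $\theta$ are multiples of $J$, and the preceding paragraph applies.

*Case $\ell=3$, $a\equiv0$.* Now $h$ is block diagonal. Hence $\Theta_f$ vanishes if one argument is horizontal, or if two arguments lie in the same common eigenspace of the $S_\xi$. These eigenspaces are constant in the frame $e$, because $G$ is the product of their orthogonal groups. If there are at most two of them, then $\Theta_f=0$.

Otherwise $G^0$ is trivial, and we may take $e_3,e_4,e_5$ to be eigenvectors. All components of $\nabla^3f$ are then basic, except possibly $t_f=\nabla^3f(e_3,e_4,e_5)$. By (4) with $j=3$, every product $t_ft_{f'}$ is basic.

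If all $t_f$ vanish identically, we are done. If not, move and shrink so that one $t_f$ is nonzero, with constant sign on each $U_i$. Replace $e_3$ by $-e_3$ on $U_2$ if necessary, so that the two signs agree. This does not change $\Psi$. Now $t_f$ is basic, and so is every $t_{f'}=(t_ft_{f'})/t_f$. This proves (8).

**Step 5: all derivatives.** Let $f$ be basic. We show by induction that the component array $Y$ of $\nabla^jf$ in the frame $e$ is basic and $G^0$-invariant. This is clear for $j=0$.

If it holds for $j$, then $Y$ is also the array in every frame $e\gamma$ with $\gamma\in G^0$. Its horizontal derivatives are basic and its vertical derivatives vanish. By (7) and (8), the arrays of $\nabla^{j+1}f$ at $(x,e\gamma)$ and $(y,e\gamma')$ differ by $\theta_c\cdot Y=0$. This completes the induction.

The isometry taking $(p,e(p))$ to $(q,e(q))$ therefore matches all derivatives of $\pi$. ∎

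### 3.2. Proof of Theorem 3

Choose a data class $X$ containing $u$ and $\tilde u$. Let $M=M_1\sqcup M_2$ be two copies of $\mathbb R^n$. Let $\mathcal B\subset BUC(M)$ be the uniform closure of
$$\{(\mathcal N[u],\mathcal N[\tilde u]):\mathcal N\in\mathcal A(X)\}.$$
This is a closed unital algebra invariant under $P_t$. Write $x\sim y$ if all elements of $\mathcal B$ agree at $x$ and $y$. By hypothesis, the two origins are equivalent.

*Equidistance.* Suppose $p\sim q$, and let $p'$ lie at distance $r>0$ from $p$. We claim that some $q'\sim p'$ lies at distance $r$ from $q$.

For $f\in\mathcal B$ we have $P_tf(p)=P_tf(q)$ for all $t$. By uniqueness of the Laplace transform, $f$ has the same spherical means about $p$ and $q$. If the claim failed, compactness would give a finite sum $f=\sum(f_i-f_i(p'))^2\in\mathcal B$ with $f\ge c>0$ on the sphere of radius $r$ about $q$. Then $(c-f)_+\in\mathcal B$ would have mean zero on that sphere and positive mean on the corresponding sphere about $p$. This is a contradiction.

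*Reduction to Proposition 6.* Let $\mathcal B^\infty$ consist of the smooth elements of $\mathcal B$ with all derivatives bounded. It is an algebra. It is closed under $\Delta=\lim_{t\to0}(P_t-1)/t$, and hence under $\Gamma$. Therefore
$$k(x)=\dim\{\nabla f(x):f\in\mathcal B^\infty\}$$
is constant on equivalence classes. It is also lower semicontinuous.

Choose $p$ to maximize $k$ in a small open ball about $0\in M_1$. Then $k$ is constant near $p$. By equidistance there is $q\sim p$ equally close to $0\in M_2$, and $k$ has the same constant value near $q$. Under the second hypothesis of Theorem 3, analyticity of $P_tu$ gives $k\ge n-1$ on a dense subset of $M_1$, and thus at $p$.

Choose $\pi_1,\dots,\pi_k\in\mathcal B^\infty$ with independent gradients at $p$, and hence at $q$. Take small neighbourhoods of $p$ and $q$ on each of which $\pi$ has connected fibres. On these, every $f\in\mathcal B^\infty$ has the form $\phi_1\circ\pi$ and $\phi_2\circ\pi$, respectively. By equidistance, $\phi_1=\phi_2$ on a neighbourhood of $\pi(p)$ that does not depend on $f$. After shrinking, all elements of $\mathcal B^\infty$ are basic, and Proposition 6 applies.

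*Conclusion.* After moving $(p,q)$ slightly, we obtain an isometry $g:M_1\to M_2$ with $g(p)=q$ such that $(P_tf)\circ g$ and $P_tf$ have the same Taylor series at $p$, for all $f\in\mathcal B$ and $t>0$. Both functions are real analytic, so they agree on all of $M_1$. Letting $t\to0$ gives $\tilde u\circ g=u$.

The points $p,q$ can be taken arbitrarily close to the origins. A subsequential limit of the resulting isometries lies in $O(n)$ and still satisfies $\tilde u\circ g=u$. ∎

## 4. Construction of the RD systems

### 4.1. Fast cascades

The following lemma extends the quasi-steady-state limit of [6, 14] to cascades.

**Lemma 7.** Let $V=(V_j)$ be a cascade with input $y$, let $f$ be smooth, and let $D_\delta\to D$ be nonnegative diagonal matrices. Consider a family of solutions of
$$y_t=D\Delta y+f(y,V[y])$$
on $[0,T]$ that is bounded by $M$ and uniformly equicontinuous in $(t,x)$. Put $M_j=(M+1)^{2^j}$. Let
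$$y^\delta_t=D_\delta\Delta y^\delta+f(y^\delta,v),\qquad\delta\,\partial_tv_j=d_j\Delta v_j-v_j+w_jw_j',$$
where $w_j,w_j'$ are the entries of $(1,y^\delta,v)$ corresponding to $W_j,W_j'$. Assume $y^\delta(0)=y(0)$ and $\|v_j(0)\|\le M_j$.

Then for small $\delta$ the solution exists on $[0,T]$ and satisfies $\|v_j\|\le M_j$. Moreover,
$$\sup_{t\le T}\|y^\delta-y\|+\int_0^T\|v-V[y]\|\,dt\to0\qquad(\delta\to0),$$
uniformly over the family and over $v(0)$.

*Proof.* Work on the maximal interval on which $\|y^\delta\|\le M+1$. The formula
$$v_j(t)=e^{-t/\delta}P_{d_jt/\delta}v_j(0)+\int_0^{t/\delta}e^{-s}P_{d_js}(w_jw_j')(t-\delta s)\,ds$$
gives $\|v_j\|\le M_j$ by induction on $j$.

Put $E_0=\|y^\delta-y\|$ and $E_j=\|v_j-V_j[y]\|$. Cascade species are Lipschitz on bounded sets, so the functions $V_j[y]$ are uniformly equicontinuous in $(t,x)$. Comparing the formula with the integral that defines $R_{d_j}$ gives
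$$E_j(t)\le Ce^{-t/\delta}+C\sum_{i<j}\int_0^{t/\delta}e^{-s}E_i(t-\delta s)\,ds+o(1).$$
Integrating in time and using induction on $j$, we get $\int_0^tE_j\le C\int_0^tE_0+o(1)$.

By equicontinuity, replacing $D$ by $D_\delta$ in Duhamel's formula for $y$ costs $o(1)$. Hence
$$E_0(t)\le o(1)+C\sum_{j\ge0}\int_0^tE_j\le o(1)+C'\int_0^tE_0.$$
Gronwall's inequality gives $E_0=o(1)$. The interval is therefore all of $[0,T]$ when $\delta$ is small. ∎

### 4.2. Proof of 2 ⇒ 3 in Theorem 2

We use species $u,z\in\mathbb R^m$, two scalar registers $a,b$, and a clock $\tau$. Initially $u=u^0\in X$ and the other species vanish. Put $\bar u=u-z$. Allow the following instructions, where $\phi$ is any polynomial:

- (I) $a\mathrel{+}=\phi(\bar u,b)$;
- (II) $b\mathrel{+}=\phi(\bar u,a,R_1a)$;
- (III) $u_i\mathrel{+}=a$ and $z_i\mathrel{+}=a$ simultaneously.

None of them changes $\bar u=u^0$.

Call $\mathcal N\in\mathcal A(X)$ *computable* if, for each $c\in\mathbb R$, some finite sequence of instructions (I) and (II) adds $c\mathcal N[\bar u]$ to $a$ and restores $b$, whatever the registers initially contain. The map $(a,b)\mapsto(b,-a)$ and its inverse are products of three shears, each of which is an instruction. So the roles of $a$ and $b$ in this definition can be exchanged.

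The computable operators form a vector space containing $1$ and the $u_i$. If $\mathcal N$ is computable, the sequence
$$a\mathrel{+}=\mathcal N;\quad b\mathrel{+}=cR_1a;\quad a\mathrel{-}=\mathcal N;\quad b\mathrel{-}=cR_1a$$
adds $cR_1\mathcal N$ to $b$. The sequence
$$a\mathrel{+}=\mathcal N;\quad b\mathrel{+}=ca^2;\quad a\mathrel{-}=2\mathcal N;\quad b\mathrel{+}=ca^2;\quad a\mathrel{+}=\mathcal N;\quad b\mathrel{-}=2ca^2$$
adds $2c\mathcal N^2$ to $b$. Both sequences restore $a$. The computable operators thus form an $R_1$-invariant algebra, which is dense in $\mathcal A(X)$.

Choose $0=t_0<\dots<t_L=T$ so that $\Phi_t$ varies by less than $\varepsilon$ on each subinterval. Choose tuples $\mathcal N^l$ of computable operators within $\varepsilon$ of $\Phi_{t_l}$, with $\mathcal N^0=\mathrm{id}$. During $[t_{l-1},t_l]$, do the following for each $i$: add $\mathcal N_i^l-\mathcal N_i^{l-1}$ to $a$, apply (III), and subtract the same quantity from $a$.

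No instruction changes its own increment. So an instruction $p\mathrel{+}=q$ is executed exactly by the equation $\partial_tp=\chi(\tau)q$, where $\chi\ge0$ is a smooth bump of integral one and $\partial_t\tau=1$. Give successive instructions disjoint time slots and add up the resulting terms. We obtain an autonomous system
$$y_t=f(y,R_1a),\qquad y=(u,z,a,b,\tau),$$
with smooth $f$.

On $[t_{l-1},t_l]$, the component $u_i(t)$ is a convex combination of $\mathcal N_i^{l-1}[u^0]$ and $\mathcal N_i^l[u^0]$. Hence $\|u(t)-\Phi_tu^0\|<2\varepsilon$.

All components of $y$ are continuous curves in $\mathcal A(X)$, so the family of solutions is bounded and uniformly equicontinuous. Apply Lemma 7 with $D=0$, $D_\delta=\delta I$, and the single fast equation $\delta v_t=\Delta v-v+a$, $v(0)=0$. The resulting RD system has $2m+4$ species, and its diffusion coefficients are $\delta$ and $1/\delta$. ∎

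### 4.3. Proof of 2 ⇒ 4 in Theorem 2

By compactness and translation invariance, $\Phi_tu$ has a positive lower bound. So $\log\Phi_t-\log\Phi_0$, taken componentwise, is a continuous curve in $\mathcal A(X)^m$ starting at zero. Approximate it uniformly by a Bernstein polynomial $\sum_{l\ge1}t^l\mathcal N_l$, with $\mathcal N_l\in\mathcal A(X)^m$.

Let $\hat X$ be the data class of pairs $(u,\tau)$ with $u\in X$ and $\tau\in[0,T]$ constant. The operator $\sum_l l\tau^{l-1}\mathcal N_l[u]$ lies in $\mathcal A(\hat X)^m$. By Lemma 5, we can approximate it by a linear combination $\mathcal G[u,\tau]$ of cascade species.

With products taken componentwise, consider
$$u_t=u\,\mathcal G[R_d(uz),\tau],\qquad z_t=-z\,\mathcal G[R_d(uz),\tau],\qquad\tau_t=1,$$
with initial values $(u^0,1,0)$. Its solution is
$$u=u^0e^{I},\qquad z=e^{-I},\qquad I(t)=\int_0^t\mathcal G[R_du^0,s]\,ds.$$
If the two approximations are accurate and $d$ is small, then $u(t)$ is as close as we like to $\Phi_tu^0$, uniformly in $t$ and $u^0$.

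The species $R_d(u_iz_i)$, followed by those in $\mathcal G$, form a cascade with input $(u,z,\tau)$. Apply Lemma 7 with $D=0$, $D_\delta=\delta I$ and $v(0)=0$.

The resulting kinetics are polynomials of degree at most two, and each negative term in the equation of a species contains that species. Every term is therefore the mass-action rate of a reaction $A+B\to A+B+C$ or $A+B\to B$, where the catalysts may be absent.

The implications 3 ⇒ 1 and 4 ⇒ 1 are trivial. This completes the proofs of Theorem 2 and Theorem 1(a). ∎

### 4.4. Proof of Theorem 4

(a) Let $M$ bound the solutions of (2). Let $B$ and $L$ be a bound and a Lipschitz constant for $\mathcal N$ on the ball of radius $M+1$. We use the estimate
$$\|\nabla P_th\|\le Ct^{-1/2}\|h\|.\tag{9}$$
It shows that all solutions of $u_t=D\Delta u+h$ on $[0,T]$ with $u(0)\in X_0$ and $\|h\|\le B+1$ share a spatial modulus of continuity. Let $Y$ be the data class of all functions with this modulus and with norm at most $M+1$.

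By Theorem 3 and Lemma 5, $\mathcal A(Y)=\mathcal E(Y)$. So for any $\eta\in(0,1)$, some combination $\mathcal G=\sum\alpha_jV_j$ of cascade species is within $\eta$ of $\mathcal N$ on $Y$. Let $y$ solve
$$y_t=D\Delta y+\mathcal G[y],\qquad y(0)=u(0)\in X_0.$$
As long as $\|y\|\le M+1$ and $\|\mathcal G[y]\|\le B+1$, we have $y(t)\in Y$. It follows that $\|\mathcal G[y]\|\le B+\eta$, and Gronwall's inequality gives $\|y-u\|\le\eta Te^{LT}$.

For small $\eta$ these estimates strictly improve the assumed bounds, so they hold on all of $[0,T]$. By Duhamel's formula the family $y$ is also equicontinuous in time. Lemma 7 with $D_\delta=D$ gives (a), for all $v(0)$ satisfying the bounds in that lemma.

(b) Assume $\varepsilon<\rho$, and let $M$ bound all solutions starting in $\Lambda_\rho$. Enlarge $T$ so that they are all within $\varepsilon/2$ of $\Lambda$ for $t\ge T$.

By (9), the functions $y(T)$ in (a) have a Lipschitz constant $C_*$ depending only on $n,D,M,B,T$. Enlarge $X_0$ by adding all elements of $\Lambda_\rho$ with Lipschitz constant at most $C_*+1$. Apply (a) to this set on $[0,2T]$, with accuracy $\varepsilon/2$. The solution $u^\delta$ of (3) is then within $\varepsilon$ of $\Lambda$ on $[T,2T]$. Also, by (9),
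$$\|\nabla(u^\delta-y)(T)\|\le C\int_0^T(T-s)^{-1/2}\|v-V[y]\|\,ds.$$
The right side tends to zero as $\delta\to0$, because $\|v-V[y]\|$ is bounded and tends to zero in $L^1(0,T)$.

For small $\delta$, therefore, $u^\delta(T)\in X_0$ and $v(T)$ satisfies the bounds of Lemma 7. The system is autonomous, so we can restart the argument at $T,2T,3T,\dots$ with the same $\delta$. ∎

## 5. Failure in dimensions six and higher

We prove Theorem 1(b). Regard a symmetric $4$-tensor $Q$ as an operator on symmetric matrices, by $(QZ)_{ab}=\sum_{c,d} Q_{abcd}Z_{cd}$. Put $\psi(Q)=e^{-|Q|^2}\operatorname{tr}Q^5$ and consider
$$u_t=\Delta u+\psi(\nabla^4P_1u).\tag{10}$$
The function $\psi$ is smooth, globally Lipschitz, odd and $O(n)$-invariant. The kernels are fourth derivatives of a Gaussian. Picard iteration in $\mathcal E(X)$ shows that (10) defines an admissible evolution $\Phi$ on every data class. It satisfies $\Phi_t(-u)=-\Phi_tu$.

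We use data that depend only on the first six coordinates, so it suffices to treat $n=6$. For $z=(x,y)\in\mathbb R^3\times\mathbb R^3$, set
$$\rho=|z|^2,\qquad q_1=|x|^2-|y|^2,\qquad q_2=2x\cdot y,\qquad H=\rho^2-2q_1^2-2q_2^2.$$
The polynomial $H$ is Cartan's isoparametric quartic [3]. Let $u_*=He^{-\rho}$, and let $X$ be any data class containing $\pm u_*$.

**Claim 1: $u_*\approx-u_*$.** We have $\Delta q_i=0$ and $\nabla q_i\cdot\nabla q_j=4\rho\,\delta_{ij}$. It follows that $\Delta H=0$ and $|\nabla H|^2=16\rho^3$, and therefore
$$\Delta[\phi(\rho,H)]=4\rho\,\phi_{\rho\rho}+16H\phi_{\rho H}+16\rho^3\phi_{HH}+12\phi_\rho.\tag{11}$$
The operator on the right is unchanged by $H\mapsto-H$.

The map $(\rho,H)$ is proper, with image $\Omega=\{\rho\ge0,\ |H|\le\rho^2\}$. Call a pair of continuous functions $(f,\tilde f)$ *mirrored* if $f(z)=\tilde f(z')$ whenever $\rho(z)=\rho(z')$ and $H(z)=-H(z')$. Since $\Omega$ is symmetric, the mirrored pairs are exactly the pairs $(\phi(\rho,H),\phi(\rho,-H))$ with $\phi\in C(\Omega)$. They form an algebra.

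For polynomial $\phi$, (11) shows that every power of $\Delta$ takes such a pair to a mirrored pair. By Pizzetti's formula, the spherical mean of radius $r$ acts on polynomials as $\sum_jc_jr^{2j}\Delta^j$, with universal constants $c_j$. So spherical means take these pairs to mirrored pairs. By Weierstrass approximation on compact sets, the same holds for all continuous $\phi$.

Each $R_d$ is an average of spherical means, so it preserves bounded mirrored pairs. The pair $(u_*,-u_*)$ is mirrored. Hence so is $(V[u_*],V[-u_*])$ for every cascade species $V$. Taking $z=z'=0$ proves the claim.

**Claim 2: $\operatorname{tr}(\nabla^4H)^5\ne0$.** Write $q_i=\langle E_iz,z\rangle$, where
$$E_1=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad E_2=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
The tensor $\nabla^4\langle Ez,z\rangle^2$ acts by $Z\mapsto8\big(\operatorname{tr}(EZ)E+2EZE\big)$. So $\frac18\nabla^4H$ acts by
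$$Z\mapsto(\operatorname{tr}Z)I+2Z-\sum_{i=1}^2\big(2\operatorname{tr}(E_iZ)E_i+4E_iZE_i\big).$$
Let $C$ range over the traceless symmetric $3\times3$ matrices and $B$ over the skew ones. The following eigenspaces exhaust the $21$ dimensions.

| Spanned by | Eigenvalue | Multiplicity |
|---|---|---|
| $I$ | $0$ | $1$ |
| $E_1,\ E_2$ | $-10$ | $2$ |
| $\operatorname{diag}(C,C)$ | $-6$ | $5$ |
| $E_i\operatorname{diag}(C,C)$ | $2$ | $10$ |
| $E_1E_2\operatorname{diag}(B,B)$ | $10$ | $3$ |

The sum of the fifth powers is $10^5-5\cdot6^5+10\cdot2^5=61440\ne0$.

**Conclusion.** Since $H$ is homogeneous and harmonic, $He^{-s\rho}$ is a nonzero multiple of $H(\nabla)e^{-s\rho}$ for each $s>0$. Therefore $P_1u_*=cHe^{-\rho/5}$ with $c\ne0$, and $\nabla^4P_1u_*(0)=c\nabla^4H$. Also $u_*(0)=\Delta u_*(0)=0$. By Claim 2,
$$\partial_t\Phi_tu_*(0)\big|_{t=0}=\psi(c\nabla^4H)\ne0.$$
For small $t>0$, it follows that
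$$\Phi_t(-u_*)(0)=-\Phi_tu_*(0)\ne\Phi_tu_*(0).$$
By Claim 1 and Theorem 2, $\Phi$ is not an RD limit on any time interval $[0,T]$ with $T>0$. ∎
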